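\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\re}{Re}

\title[The algebra of analytic paraproducts]{On the boundedness of operators in the algebra of analytic paraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be analytic in the unit disc, and consider the algebra generated by the integration operator $T_g$, its companion $S_g$ and the multiplication operator $M_g$. We determine which of its elements are bounded, and which are compact, from $H^p$ to $H^q$ for all $0<p,q<\infty$, and on the standard weighted Bergman spaces. This solves a problem raised by Aleman, Cascante, F\`abrega, Pascuas and Pel\'aez, who treated single products and certain special sums acting on a fixed space. We obtain a two-sided formula for the norm, with constants that depend neither on $g$ nor on the coefficients. In particular, an operator in normal form is bounded on a Hardy or Bergman space only if each of its terms is.
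\end{abstract}
\maketitle

\section{Introduction}

Write $\Hol(\D)$ for the analytic functions on the unit disc $\D$, and $|d\zeta|$ for normalized arc length on the circle $\T$. In terms of the Volterra operator $Vf(z)=\int_0^zf(w)\,dw$, a symbol $g\in\Hol(\D)$ gives rise to the three \emph{analytic paraproducts}
\[
T_gf=V(fg'),\qquad S_gf=V(f'g),\qquad M_gf=fg .
\]
We let them act on the Hardy spaces $H^p$ and the Bergman spaces $A^p_\alpha$, where $0<p<\infty$, $\alpha>-1$ and
\[
\|f\|_p^p=\sup_{0\le x<1}\int_\T|f(x\zeta)|^p|d\zeta|,\qquad
\|f\|_{A^p_\alpha}^p=\int_\D|f(z)|^p(1-|z|^2)^\alpha dA(z).
\]
Each paraproduct alone is well understood. Ch.~Pommerenke \cite{Po} proved that $T_g$ is bounded on $H^2$ exactly when $g\in BMOA$. The other pairs of Hardy spaces were treated in \cite{AS1,AC}, and the Bergman spaces in \cite{AS2}. For recent work on other spaces see \cite{MP}.

For sums of such operators the main question is whether the terms can cancel. N.~Chalmoukis \cite{Ch} studied it for the generalized integration operators
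\[
T_{g,\mathbf a}=\sum_{k=0}^{n-1}a_kT_g^{n,k},\qquad T^{n,k}_gf=V^n\bigl(f^{(k)}g^{(n-k)}\bigr),
\]
acting from $H^p$ to $H^q$. His conjecture on the range $q<p$ was proved by Chalmoukis and G.~Nikolaidis \cite{CN}, and also by R.~Yang and S.~Li \cite{YL}. In all the cases covered by these works, the sum is bounded only if every term is.

The operators $T_{g,\mathbf a}$ are linear in $g$. The corresponding nonlinear problem was raised by A.~Aleman, C.~Cascante, J.~F\`abrega, D.~Pascuas and J.~\'A.~Pel\'aez \cite{ACFPP1,ACFPP2}: \emph{which operators in the algebra $\mathcal A_g$ generated by $T_g$, $S_g$ and $M_g$ are bounded on $H^p$, or on $A^p_\alpha$?} In \cite{ACFPP1} they settled classes of operators for which the answer is that $g$ is bounded, or that an integer power of $g$ lies in $BMOA$ or in the Bloch space. They also showed that conditions of this kind do not describe all single products. These were characterized in \cite{ACFPP2}.

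\begin{thma}
Consider a product, in any order, of $n\ge1$ factors $T_g$ and $j$ factors taken from $\{M_g,S_g\}$. It is bounded on $H^p$ if and only if $\bigl|\nabla|g|^{1+j/n}\bigr|^2(1-|z|^2)\,dA$ is a Carleson measure. It is bounded on $A^p_\alpha$ if and only if $(1-|z|^2)\bigl|\nabla|g|^{1+j/n}\bigr|$ is bounded.
\end{thma}

Arbitrary linear combinations of products were left open in \cite{ACFPP2}, where cancellation is named as the obstacle, and to our knowledge they have remained so. In this article we solve the problem. We also allow two different Hardy spaces, and we compute the norm up to constants.

From now on $g$ is not constant. The three paraproducts preserve the polynomials in $g$, and also the functions vanishing at $0$. On the latter, $S_g=M_g-T_g$ and $T_g^nM_g=M_gT_g^n-nT_g^{n+1}$. Hence, as in \cite{ACFPP1}, each element of $\mathcal A_g$ has the form $f\mapsto Lf+f(0)Q(g)$, where $Q$ is a polynomial and
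\begin{equation}\label{eq:L}
L=\sum_{n=0}^NP_n(M_g)\,T_g^n
\end{equation}
for some $N\ge1$ and polynomials $P_n$ of degree at most $N$. We call \eqref{eq:L} the normal form. To measure the oscillation of $g$ near $a\in\D$, let $\varphi_a(z)=\frac{a-z}{1-\bar az}$ and
\[
\delta_s(a)=\|g\circ\varphi_a-g(a)\|_s\quad(0<s<\infty),\qquad \eta(a)=(1-|a|^2)|g'(a)| .
\]
Norms are allowed to be infinite, with the conventions $0\cdot\infty=0$ and $x^0=1$ for $0\le x\le\infty$.

\begin{theorem}\label{thm:H}
Let $0<p,q<\infty$ and let $L$ be as in \eqref{eq:L}. The following estimates hold with constants depending only on $N$, $p$ and $q$.
\begin{itemize}
\item[(i)] If $p=q$, then
\[
\|L\|_{H^p\to H^p}\cong\sup_{a\in\D}\ \sum_{n=0}^N|P_n(g(a))|\,\delta_2(a)^n .
\]
\item[(ii)] If $p<q$ and $\gamma=\frac1p-\frac1q$, then
\[
\|L\|_{H^p\to H^q}\cong\sup_{a\in\D}\ (1-|a|)^{-\gamma}\sum_{n=0}^N|P_n(g(a))|\,\eta(a)^n .
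\]
\item[(iii)] If $q<p$ and $r=\frac{pq}{p-q}$, then
\[
\|L\|_{H^p\to H^q}\cong\sum_{n,j=0}^N|P_n^{(j)}(g(0))|\,\bigl\|(g-g(0))^{n+j}\bigr\|_r .
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:B}
Let $\alpha>-1$, $0<p\le q<\infty$ and $\gamma=(2+\alpha)(\frac1p-\frac1q)$. With constants depending only on $N,p,q,\alpha$,
\[
\|L\|_{A^p_\alpha\to A^q_\alpha}\cong\sup_{a\in\D}\ (1-|a|)^{-\gamma}\sum_{n=0}^N|P_n(g(a))|\,\eta(a)^n .
\]
\end{theorem}

We prove the lower bounds for the restriction of $L$ to functions vanishing at $0$. Consequently, a general element $f\mapsto Lf+f(0)Q(g)$ of $\mathcal A_g$ is bounded if and only if $L$ is bounded and $Q(g)$ lies in the target space. When $q\le p$, the boundedness of $L$ is governed by the two numbers
\[
\sigma=\max_{n\ge1,\ P_n\ne0}\frac{\deg P_n}{n},\qquad d=\max_{P_n\neq0}\,(n+\deg P_n).
\]

\begin{cor}\label{cor}
Suppose that $L$ is not a multiple of the identity.
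\begin{itemize}
\item[(i)] If $P_0$ is not constant, then $L$ is bounded on $H^p$, or on $A^p_\alpha$, if and only if $g\in H^\infty$.
\item[(ii)] If $P_0$ is constant, then $L$ is bounded on $H^p$ if and only if $(1+|g|)^\sigma\delta_2$ is bounded in $\D$, and on $A^p_\alpha$ if and only if $(1+|g|)^\sigma\eta$ is bounded in $\D$.
\item[(iii)] If $q<p$, then $L\colon H^p\to H^q$ is bounded if and only if $g\in H^{\frac{dpq}{p-q}}$.
\end{itemize}
In each case $L$ is bounded if and only if every product $M_g^jT_g^n$ occurring in it is bounded.
\end{cor}

For the products in Theorem A one has $\sigma=j/n$. Thus the symbol classes found in \cite{ACFPP2}, together with $H^\infty$, account for the whole algebra. Our proof does not use Theorem A. We also characterize compactness.

\begin{theorem}\label{thm:K}
Let $L\ne0$ act between spaces as in Theorem \ref{thm:H} or Theorem \ref{thm:B}. Then $L$ is compact if and only if $P_0=0$ and the following holds.
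\begin{itemize}
\item[(i)] On $H^p$: $(1+|g(a)|)^\sigma\delta_2(a)\to0$ as $|a|\to1$.
\item[(ii)] From $H^p$ to $H^q$ with $p<q$, or from $A^p_\alpha$ to $A^q_\alpha$ with $p\le q$: the expression under the supremum in the norm formula tends to $0$ as $|a|\to1$.
\item[(iii)] From $H^p$ to $H^q$ with $q<p$: $L$ is bounded.
\end{itemize}
\end{theorem}

\begin{remark}
Cancellation does occur just outside the scope of Corollary \ref{cor}. Let $\gamma=\frac1p-\frac1q\in(0,1]$ and $g=1+(1-z)^{\gamma/2}$. By Theorem \ref{thm:H}(ii), $M_gT_g-T_g$ is bounded from $H^p$ to $H^q$, although $T_g$ is not. Nor can one add the operators $T_g^{n,k}$ to the algebra. Indeed,
\[
\bigl(T_g^{2,0}M_g-2T_g^{2,1}T_g\bigr)f=V^2\bigl((gg''-2g'^2)f\bigr)
\]
vanishes for $g=1/(1-z)$, while both products are unbounded on $H^p$ by \cite[Theorem 1.1]{Ch}.
\end{remark}

The proof has two main steps. The upper bound on $H^p$ comes from the factorization \eqref{eq:fact} of $P_n(M_g)T_g^n$ into bounded operators, built from an outer function whose logarithm has small $BMOA$ norm. All lower bounds come from Proposition \ref{prop:test}, in which the usual test functions are multiplied by polynomials in the variable or in the rescaled symbol, chosen by counting dimensions.

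Several tools are borrowed. The reduction to dilated symbols is from \cite{ACFPP1}. The link between exponentials and the resolvent of $T_g$ goes back to \cite{Po}; see also \cite{AP}. For $q<p$ we use random signs, following D.~Luecking \cite{Lu}, as is done in \cite{CN}. The radius function of Lemma \ref{lem:rho} is modelled on the auxiliary function used for Schr\"odinger operators with polynomial potentials; see \cite{Sh}.

The notation $A\lesssim B$ means $A\le CB$, and $A\cong B$ means $A\lesssim B\lesssim A$. Unless we say otherwise, $C$ depends only on $N$ and on the exponents involved.

\section{Preliminaries}

\subsection{Function spaces}

Put $\Delta_au=u\circ\varphi_a-u(a)$ and $\|u\|_*=\sup_a\|\Delta_au\|_2$. This is a M\"obius invariant seminorm defining $BMOA$. By \cite[Chapter VI]{Ga},
\begin{equation}\label{eq:JN}
\|u\|_*\cong\sup_{a\in\D}\|\Delta_au\|_s,\qquad1\le s<\infty,
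\end{equation}
and $u\in VMOA$ if and only if $\|\Delta_au\|_1\to0$ as $|a|\to1$. From \cite{AS1,AC} we need, for $0<p,r<\infty$, the estimates
\begin{equation}\label{eq:AC}
\|T_uf\|_p\lesssim\|u\|_*\|f\|_p,\qquad
\|T_uf\|_q\lesssim\|u\|_r\|f\|_p\quad\Bigl(\frac1q=\frac1p+\frac1r\Bigr),
\end{equation}
and the fact that $T_u$ is compact on $H^p$ for $u\in VMOA$. In particular $V$ is compact on every $H^p$. Since polynomials are dense in $H^r$, the operator $T_u\colon H^p\to H^q$ in the second estimate is compact for every $u\in H^r$.

We write $A^p_{-1}=H^p$. Given $p$ and $\alpha\ge-1$, fix an integer $b>(2+\alpha)/p$. A \emph{test function at} $a\in\D$ is an $f\in\Hol(\D)$ with
\[
f(0)=0,\qquad|f(z)|\le\Bigl(\frac{1-|a|^2}{|1-\bar az|}\Bigr)^b,\quad z\in\D .
\]
For such $f$, and for every $F\in A^p_\alpha$, we have the standard estimates (see \cite{Zhu})
\begin{equation}\label{eq:growth}
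\|f\|_{A^p_\alpha}\lesssim(1-|a|)^{\frac{2+\alpha}p},\qquad
|F(z)|\lesssim(1-|z|)^{-\frac{2+\alpha}p}\|F\|_{A^p_\alpha}.
\end{equation}
The set $D(a)=\{\varphi_a(z):|z|\le1/2\}$ is a Euclidean disc of radius $\cong1-|a|$, and $1-|z|\cong1-|a|$ on it. We put
\[
\tilde\eta(a)=\max_{z\in D(a)}|g(z)-g(a)| .
\]
Cauchy's estimate gives $\eta\le2\tilde\eta$.

Let $\omega_a$ be harmonic measure at $a$, and $\mathcal M$ the Hardy--Littlewood maximal operator on $\T$. The arc $I_a=\{\zeta\in\T:|1-\bar a\zeta|<2(1-|a|)\}$ has length $\cong1-|a|$, and $\int|\phi|\,d\omega_a\lesssim\mathcal M\phi$ on $I_a$. The non-tangential maximal function of a function $\psi$ on $\D$ is $\psi^*(\zeta)=\sup\{|\psi(a)|:\zeta\in I_a\}$. Recall that $\|f^*\|_{L^p}\lesssim\|f\|_p$ for $f\in H^p$.

\begin{lemma}\label{lem:sharp}
If $0<s<t<\infty$, $g\in H^t$ and $g(0)=0$, then $\|\delta_s^*\|_{L^t}\cong\|g\|_t$.
\end{lemma}

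\begin{proof}
Since $|g|^s$ is subharmonic, $\delta_s(a)^s\lesssim\int|g|^sd\omega_a$. Hence $(\delta_s^*)^s\lesssim\mathcal M(|g|^s)$, which gives one inequality.

For the other we may assume $s\le1$, because $\delta_s$ increases with $s$. Let $\phi=|g|^s$ on $\T$, so that $\bigl|\phi-|g(a)|^s\bigr|\le|g-g(a)|^s$. Given an arc $I\ni\zeta$, the choice $a=(1-|I|)\zeta$ shows that the mean oscillation of $\phi$ on $I$ is $\lesssim\delta_s^*(\zeta)^s$. Thus the sharp maximal function satisfies $\phi^\#\lesssim(\delta_s^*)^s$. Also $\|\phi\|_{L^1}=\delta_s(0)^s\le(\delta_s^*)^s$. Now apply the inequality $\|\phi\|_{L^{t/s}}\lesssim\|\phi^\#\|_{L^{t/s}}+\|\phi\|_{L^1}$ of Fefferman and Stein \cite{FS2}.
\end{proof}

\begin{lemma}\label{lem:exp}
For $0<s<\infty$ there is $\eps_s>0$ with the following property. Let $\|v\|_*\le\eps_s$, $Y\in\Hol(\D)$ and $Z=e^{v(0)}Y(0)+V(e^vY')$. Then $I-T_v$ has an inverse on $H^s$ of norm $\lesssim1$, and $\|e^vY\|_s\cong\|Z\|_s$. If $Z\in H^s$, then $e^vY=(I-T_v)^{-1}Z$.
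\end{lemma}

\begin{proof}
By \eqref{eq:AC} we can choose $\eps_s$ so that $\|T_v\|_{H^s\to H^s}\le1/2$. The Neumann series then converges, also when $s<1$. Differentiation gives $(I-T_v)(e^vY)=Z$. Finally $Z=0$ forces $Y=0$, so $I-T_v$ is injective on all of $\Hol(\D)$.
\end{proof}

\subsection{Estimates for polynomials}

For $w\in\C$ and $\tau\ge0$ define
\[
\Lambda_n(w,\tau)=\tau^n\max_{|\xi-w|\le\tau}|P_n(\xi)|,\qquad\Lambda=\sum_{n=0}^N\Lambda_n .
\]
If the radius of a disc is multiplied by $K\ge1$, the maximum of $|P_n|$ on it grows by a factor of at most $K^N$. Together with Cauchy's estimate, this gives
\begin{equation}\label{eq:Lam}
K^n\Lambda_n(w,\tau)\le\Lambda_n(w,K\tau)\le K^{2N}\Lambda_n(w,\tau),\qquad
|P_n^{(j)}(w)|\,\tau^{n+j}\le j!\,\Lambda_n(w,\tau).
\end{equation}
In this subsection $1\le n\le N$ and $P_n\ne0$. The first lemma is an elementary form of Cartan's estimate.

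\begin{lemma}\label{lem:cartan}
Let $w\in\C$ and $\tau>0$.
\begin{itemize}
\item[(i)] There is a set $E\subset(0,\tau]$ of measure at least $\tau/2$ such that $\Lambda_n(w,\tau)\lesssim\tau^n|P_n(\xi)|$ whenever $|\xi-w|\in E$.
\item[(ii)] If a $C^1$ path $\Gamma$ joins $w$ to a point at distance $\tau$ from $w$, then
\[
\Lambda_n(w,\tau)\lesssim\Bigl(\int_\Gamma|P_n(\xi)|^{1/n}|d\xi|\Bigr)^n .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi_i$ be the zeros of $P_n$. Let $E$ consist of those $x\in(0,\tau]$ whose distance to every $|\xi_i-w|$ is at least $\tau/(4N)$. If $|\xi-w|\in E$ and $|\xi'-w|\le\tau$, then
\[
|\xi'-\xi_i|\le|\xi-\xi_i|+2\tau\le(1+8N)|\xi-\xi_i| .
\]
Multiplying over $i$ proves (i). The map $\xi\mapsto|\xi-w|$ is $1$-Lipschitz and takes all values in $[0,\tau]$ on $\Gamma$. So the part of $\Gamma$ where $|\xi-w|\in E$ has length at least $\tau/2$, and (ii) follows.
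\end{proof}

\begin{lemma}\label{lem:rho}
Let $\lambda>0$ and define $\rho(w)>0$ by $\Lambda_n(w,\rho(w))=\lambda$. Then
\[
|\log\rho(w')-\log\rho(w)|\le N\,\frac{|w'-w|}{\rho(w)},\qquad w,w'\in\C .
\]
\end{lemma}

\begin{proof}
The function $\Lambda_n(w,\cdot)$ is continuous and increases strictly from $0$ to $\infty$, so $\rho$ is well defined. Write $\rho=\rho(w)$, $\rho'=\rho(w')$ and $x=|w'-w|/\rho$. The disc of radius $(1+x)\rho$ about $w'$ contains the disc of radius $\rho$ about $w$. Hence $\rho'\le(1+x)\rho$. If $\rho'<\rho$, then the disc of radius $\rho'$ about $w'$ lies in the disc of radius $(1+x)\rho$ about $w$, and so $\lambda\le(\rho'/\rho)^n(1+x)^N\lambda$. In either case $|\log(\rho'/\rho)|\le N\log(1+x)\le Nx$.
\end{proof}

\begin{lemma}\label{lem:slope}
Fix $P_n$ and let $k=\deg P_n$. Along any sequence of pairs $(w,\tau)$, the quantity $\Lambda_n(w,\tau)$ is bounded, or tends to $0$, if and only if the same is true of $(1+|w|)^{k/n}\tau$.
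\end{lemma}

\begin{proof}
Here constants may depend on $P_n$. By \eqref{eq:Lam}, $\tau^{n+k}\lesssim\Lambda_n(w,\tau)$. So either condition forces $\tau$ to be bounded, respectively to tend to $0$. For bounded $\tau$ we have $\Lambda_n(w,\tau)\lesssim\tau^n(1+|w|)^k\lesssim\tau^n+\Lambda_n(w,\tau)$.
\end{proof}

\subsection{Three auxiliary lemmas}

We denote by $\|L\|_0$ the norm of the restriction of $L$ to functions vanishing at $0$, between the spaces under consideration. Let $L^\lambda$ be the operator \eqref{eq:L} with $g(z)$ replaced by $g(\lambda z)$. The next lemma is essentially contained in \cite{ACFPP1}.

\begin{lemma}\label{lem:dil}
For operators from $A^p_\alpha$ to $A^q_\alpha$, $\alpha\ge-1$, we have $\|L^x\|_0\le\|L\|_0$ for $0<x<1$.
\end{lemma}

\begin{proof}
If $|\lambda|=1$, then $L^\lambda$ is conjugate to $L$ by a rotation, so $\|L^\lambda\|_0=\|L\|_0$. For fixed $f$ and $z\in\D$, the function $\lambda\mapsto L^\lambda f(z)$ is analytic in $|\lambda|<1/|z|$. Therefore
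\[
|L^xf(z)|^q\le\int_\T|L^\lambda f(z)|^q\,d\omega_x(\lambda),
\]
and it remains to integrate in $z$.
\end{proof}

For a tuple of polynomials $Q=(Q_0,\dots,Q_N)$ we write $L_{Q,h}=\sum_{n=0}^NQ_n(M_h)T_h^n$.

\begin{lemma}\label{lem:ker}
Let $h$ be analytic and not constant in a disc centred at $0$, and let $Q\ne0$. Then the kernel of $L_{Q,h}$, acting on analytic functions in that disc, has dimension at most $N$.
\end{lemma}

\begin{proof}
The map $F\mapsto Y=T_h^NF$ is injective, and $T_h^nF=\bigl(\frac1{h'}\frac d{dz}\bigr)^{N-n}Y$ where $h'\ne0$. Let $n_0$ be the least index with $Q_{n_0}\ne0$. On a small disc where $h'\,Q_{n_0}(h)$ has no zeros, $L_{Q,h}F=0$ is a nonsingular linear differential equation of order $N-n_0$ for $Y$.
\end{proof}

\begin{lemma}\label{lem:khin}
Let $0<q<p<\infty$, $r=\frac{pq}{p-q}$ and $t=\frac12\min\{q,2\}$, and regard $L$ as an operator from $H^p$ to $H^q$. Let $\psi\colon\D\to[0,\infty)$. Suppose that at each $a\in\D$ there is a test function $f_a$ with $\|(Lf_a)\circ\varphi_a\|_t\ge\psi(a)$. Then $\|\psi^*\|_{L^r}\lesssim\|L\|_0$.
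\end{lemma}

\begin{proof}
Assume $\|L\|_0<\infty$, and let $k$ run over a finite set of integers. The open set $\{\psi^*>2^k\}$ is the union of the arcs $I_a$ with $\psi(a)>2^k$. By Vitali's lemma we can select finitely many disjoint ones, $I_a$ with $a\in Z_k$, whose union $U_k$ satisfies $|U_k|\gtrsim|\{\psi^*>2^k\}|$. Put $\Sigma=\sum_k2^{kr}|U_k|$.

Apply $L$ to $\sum_k\sum_{a\in Z_k}\pm2^{kr/p}f_a$, with independent random signs. Khinchine's inequality gives
\begin{equation}\label{eq:khin}
\Bigl\|\Bigl(\sum_k\sum_{a\in Z_k}4^{kr/p}|Lf_a|^2\Bigr)^{1/2}\Bigr\|_{L^q}
\lesssim\|L\|_0\Bigl\|\Bigl(\sum_k\sum_{a\in Z_k}4^{kr/p}|f_a|^2\Bigr)^{1/2}\Bigr\|_{L^p}.
\end{equation}
For $a\in Z_k$ we have, on $\T$,
\[
2^{kt}\mathbf 1_{I_a}\lesssim\mathcal M(|Lf_a|^t),\qquad|f_a|\lesssim(\mathcal M\mathbf 1_{I_a})^b .
\]
The operator $\mathcal M$ is bounded on $L^{q/t}(\ell^{2/t})$ and on $L^{pb}(\ell^{2b})$, since all four exponents exceed $1$ \cite{FS1}. As $1+r/p=r/q$, inequality \eqref{eq:khin} implies
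\[
\Bigl\|\Bigl(\sum_k4^{kr/q}\mathbf 1_{U_k}\Bigr)^{1/2}\Bigr\|_{L^q}
\lesssim\|L\|_0\Bigl\|\Bigl(\sum_k4^{kr/p}\mathbf 1_{U_k}\Bigr)^{1/2}\Bigr\|_{L^p}.
\]
A sum of distinct terms of a geometric progression is comparable to its largest term. Hence $\Sigma^{1/q}\lesssim\|L\|_0\Sigma^{1/p}$, that is, $\Sigma^{1/r}\lesssim\|L\|_0$. Now let the range of $k$ increase to $\mathbb Z$.
\end{proof}

\section{Proof of the main results}

We begin with the upper bounds for a single term of \eqref{eq:L}. Each of the next two propositions also contains a self-improvement of its hypothesis, which will be needed for the lower bounds.

\begin{prop}\label{prop:H}
Let $0<p<\infty$, $1\le n\le N$ and $P_n\ne0$. Suppose that
\[
B=\sup_{a\in\D}|P_n(g(a))|\,\delta_2(a)^n<\infty .
\]
Then $\|P_n(M_g)T_g^n\|_{H^p\to H^p}\lesssim B$ and
\begin{equation}\label{eq:selfH}
\Lambda_n(g(a),\delta_4(a))\lesssim B,\qquad a\in\D .
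\end{equation}
If moreover $\Lambda_n(g(a),\delta_2(a))\to0$ as $|a|\to1$, then $P_n(M_g)T_g^n$ is compact on $H^p$.
\end{prop}

\begin{proof}
Since $P_n(g)\not\equiv0$, we have $B>0$ and $g\in H^2$.

\emph{Step 1.} We first show that
\begin{equation}\label{eq:rad}
\Lambda_n(g(a),\delta_2(a))\le C_0B,\qquad a\in\D,
\end{equation}
with $C_0=C_0(N)$. Fix $a$, and put $\tau=\delta_2(a)$ and $g_0=g-g(a)$. Lemma \ref{lem:cartan}(i) gives $x\in(0,\tau/2]$ such that
\[
\Lambda_n(g(a),\tau/2)\lesssim(\tau/2)^n|P_n(g(z))|\quad\text{whenever }|g_0(z)|=x .
\]
By \eqref{eq:Lam}, it suffices to find $z\in\D$ with $|g_0(z)|=x$ and $\delta_2(z)\ge\tau/2$.

Suppose there is none. Then the harmonic function
\[
U(z)=\int_\T|g_0|^2d\omega_z=\delta_2(z)^2+|g_0(z)|^2
\]
is at most $\tau^2/2$ on $\{|g_0|=x\}$. Let $U_1=\max\{U-\tau^2/2,0\}$ on $\{|g_0|<x\}$, and $U_1=0$ in the rest of $\D$. This function is continuous and subharmonic in $\D$. Its radial limits vanish almost everywhere, because $U$ and $|g_0|^2$ have the same radial limits and $x^2<\tau^2/2$. Since $0\le U_1\le U$, its restrictions to the circles $|z|=y<1$ are uniformly integrable. Hence its circular means tend to $0$, and $U_1\equiv0$. But $U_1(a)=\tau^2/2$. This contradiction proves \eqref{eq:rad}.

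\emph{Step 2.} With the constants of Lemma \ref{lem:exp}, fix $\eps\in(0,1)$ such that $2N^2\eps\le\min\{\eps_p,\eps_1,\eps_8\}$. Let $\rho$ be the function of Lemma \ref{lem:rho} for $\lambda=C_0\eps^{-2N}B$. By \eqref{eq:rad} and \eqref{eq:Lam},
\[
\delta_2(a)\le\eps\,\rho(g(a)),\qquad a\in\D .
\]
Lemma \ref{lem:rho} therefore gives
\[
\int_\T|\log\rho(g(\zeta))-\log\rho(g(a))|^2\,d\omega_a(\zeta)\le N^2\eps^2,\qquad a\in\D .
\]
Choose $u\in H^2$ with $\re u=-\log\rho(g)$ on $\T$. The last inequality shows that $|\re u(a)+\log\rho(g(a))|\le N\eps$, and that $\|\Delta_au\|_2^2=2\|\re\Delta_au\|_{L^2}^2\le2N^2\eps^2$. Since $|P_n(w)|\le\lambda\rho(w)^{-n}$, we obtain
\begin{equation}\label{eq:u}
\|u\|_*\le2N\eps,\qquad|e^u|\cong\frac1{\rho(g)},\qquad|P_n(g)e^{-nu}|\lesssim B\quad\text{in }\D .
\end{equation}

\emph{Step 3.} Let $G=V(e^ug')$. Fix $a$ and put $v=\Delta_au$, so that $\|v\|_*=\|u\|_*$. Lemma \ref{lem:exp} with $Y=1$ gives $\|e^{\pm v}\|_8\lesssim1$. Moreover $\Delta_aG=e^{u(a)}V\bigl(e^v(\Delta_ag)'\bigr)$, so the same lemma with $Y=\Delta_ag$ gives
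\[
\|\Delta_aG\|_s\cong\frac{\|e^v\Delta_ag\|_s}{\rho(g(a))},\qquad s=1,\,8 .
\]
For $s=1$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:G}
\|\Delta_aG\|_1\lesssim\frac{\delta_2(a)}{\rho(g(a))}\le1 .
\end{equation}
By \eqref{eq:JN}, $\|G\|_*\lesssim1$ and $\|\Delta_aG\|_8\lesssim1$. The case $s=8$ now shows that
\[
\delta_4(a)\le\|e^{-v}\|_8\|e^v\Delta_ag\|_8\lesssim\rho(g(a)).
\]
In view of \eqref{eq:Lam} and the definition of $\rho$, this proves \eqref{eq:selfH}.

\emph{Step 4.} Let $f\in H^p$. We apply Lemma \ref{lem:exp} with $v=ku$ and $Y=T_g^kf$, successively for $k=1,\dots,n$, and get
\[
e^{ku}T_g^kf=(I-kT_u)^{-1}T_G\bigl(e^{(k-1)u}T_g^{k-1}f\bigr).
\]
Consequently,
\begin{equation}\label{eq:fact}
P_n(M_g)T_g^n=M_{P_n(g)e^{-nu}}\,(I-nT_u)^{-1}T_G\,\cdots\,(I-T_u)^{-1}T_G .
\end{equation}
The first factor has norm $\lesssim B$ by \eqref{eq:u}, and each of the others has norm $\lesssim1$. This proves the norm estimate.

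Finally, \eqref{eq:Lam} gives $(\delta_2/\rho(g))^{2N}\le\Lambda_n(g,\delta_2)/\lambda$. If the right-hand side tends to $0$ at the boundary, then $G\in VMOA$ by \eqref{eq:G}, and the operator \eqref{eq:fact} is compact.
\end{proof}

\begin{prop}\label{prop:B}
Let $\alpha\ge-1$ and $0<p\le q<\infty$, with $p<q$ if $\alpha=-1$. Put $\gamma=(2+\alpha)(\frac1p-\frac1q)$. Let $1\le n\le N$ and $P_n\neq0$, and suppose that
\[
B=\sup_{a\in\D}\,(1-|a|)^{-\gamma}|P_n(g(a))|\,\eta(a)^n<\infty .
\]
Then $\|P_n(M_g)T_g^n\|_{A^p_\alpha\to A^q_\alpha}\lesssim B$ and
\begin{equation}\label{eq:selfB}
\Lambda_n(g(a),\tilde\eta(a))\lesssim B(1-|a|)^\gamma,\qquad a\in\D .
\end{equation}
If the expression under the supremum tends to $0$ as $|a|\to1$, the operator is compact.
\end{prop}

\begin{proof}
Lemma \ref{lem:cartan}(ii), applied to the image under $g$ of a segment $[w,z]\subset\D$, gives
\begin{equation}\label{eq:seg}
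\Lambda_n\bigl(g(w),|g(z)-g(w)|\bigr)\lesssim B\Bigl(\int_{[w,z]}(1-|\xi|)^{\frac\gamma n-1}|d\xi|\Bigr)^n .
\end{equation}
Taking $w=a$ and $z\in D(a)$ proves \eqref{eq:selfB}. Next, we have
\[
T_g^nf(z)=\frac1{(n-1)!}\int_0^z(g(z)-g(w))^{n-1}f(w)g'(w)\,dw .
\]
With $\tau=\max\{|g(z)-g(w)|,\tilde\eta(w)\}$,
\[
|P_n(g(z))|\,|g(z)-g(w)|^{n-1}|g'(w)|\le\frac{2\Lambda_n(g(w),\tau)}{1-|w|}.
\]
Hence \eqref{eq:selfB} and \eqref{eq:seg} imply, for $\zeta\in\T$ and $0\le y<1$,
\begin{equation}\label{eq:point}
|P_n(M_g)T_g^nf(y\zeta)|\lesssim B\int_0^y(1-x)^{\gamma-1}\ell(x,y)\,|f(x\zeta)|\,dx ,
\end{equation}
where $\ell=1$ if $\gamma>0$, and $\ell(x,y)=\bigl(1+\log\frac{1-x}{1-y}\bigr)^n$ if $\gamma=0$. Call the last integral $J(y\zeta)$, and assume $\|f\|_{A^p_\alpha}\le1$.

If $\alpha=-1$, then $0<\gamma<1/p$, and \eqref{eq:growth} gives
\[
J(y\zeta)\lesssim\int_0^\infty x^{\gamma-1}\min\{f^*(\zeta),x^{-1/p}\}\,dx\cong f^*(\zeta)^{p/q}.
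\]
The right-hand side has $L^q$ norm $\lesssim1$.

If $\alpha>-1$, put $x_j=1-2^{-j}$ and $f_j(\zeta)=\max_{0\le x\le x_{j+1}}|f(x\zeta)|$. By \eqref{eq:growth}, $(1-x)^\gamma|f(x\zeta)|\lesssim|f(x\zeta)|^{p/q}$. So for $x_k\le y<x_{k+1}$,
\[
J(y\zeta)^q\lesssim\Bigl(\sum_{j=0}^k(1+k-j)^nf_j(\zeta)^{p/q}\Bigr)^q\lesssim\sum_{j=0}^k(1+k-j)^{(n+2)q}f_j(\zeta)^p .
\]
We integrate, sum in $k$, and apply the maximal theorem to the dilates of $f$. This gives
\[
\int_\D J^q\,(1-|z|^2)^\alpha dA\lesssim\sum_{j\ge0}2^{-j(\alpha+1)}\int_\T|f(x_{j+1}\zeta)|^p|d\zeta|\lesssim1 .
\]
The norm estimate follows in both cases.

The bound for the integrand in \eqref{eq:point} at $w=x\zeta$ uses the hypothesis only on $[w,y\zeta]\cup D(w)$. Under the vanishing assumption, given $\eps>0$, we may therefore replace $B$ by $\eps$ for all $x$ larger than some $x_\eps<1$. For $x\le x_\eps$ we majorize $|f|$ by a constant function. Thus
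\[
\|P_n(M_g)T_g^nf\|_{A^q_\alpha}\lesssim\eps\|f\|_{A^p_\alpha}+B\max_{|w|\le x_\eps}|f(w)|,
\]
and compactness follows from Montel's theorem.
\end{proof}

The next proposition is what rules out cancellation. It applies at every point where two measures of the oscillation of $g$ are comparable.

\begin{prop}\label{prop:test}
Let $K\ge1$ and $0<s,t<\infty$. There is $c=c(N,K,s,t,b)>0$ such that the following holds for every $g$, every $L$ as in \eqref{eq:L} and every $a\in\D$.
\begin{itemize}
\item[(a)] If $\tilde\eta(a)\le K\eta(a)$, then some test function $f$ at $a$ satisfies
\[
\max_{D(a)}|Lf|\ge c\,\Lambda(g(a),\tilde\eta(a)).
\]
\item[(b)] If $\delta_{2s}(a)\le K\delta_s(a)<\infty$, then some test function $f$ at $a$ satisfies
\[
\|(Lf)\circ\varphi_a\|_t\ge c\,\Lambda(g(a),\delta_{2s}(a)).
\]
\end{itemize}
\end{prop}

\begin{proof}
We may assume that some $P_n$ is not zero. In part (a) let $\tau=\tilde\eta(a)$ and $[F]=\max_{|z|\le1/2}|F(z)|$. In part (b) let $\tau=\delta_{2s}(a)$ and $[F]=\|F\|_t$. We rescale by setting
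\[
h=\frac{\Delta_ag}\tau,\qquad Q_n(w)=\frac{\tau^nP_n(g(a)+\tau w)}{\Lambda(g(a),\tau)} .
\]
Then $h(0)=0$, $\sum_n\max_{|w|\le1}|Q_n(w)|=1$, and
\begin{equation}\label{eq:norm}
\begin{aligned}
&\max_{|z|\le1/2}|h(z)|=1,\quad|h'(0)|\ge1/K&&\text{in part (a)},\\
&\|h\|_{2s}=1,\quad\|h\|_s\ge1/K&&\text{in part (b)}.
\end{aligned}
\end{equation}
Call $F\in\Hol(\D)$ \emph{admissible} for $(a,h)$ if $|F(z)|\le|1-\bar az|^b$ in $\D$ and
\begin{equation}\label{eq:adm}
(T_h^nF)(a)=0,\qquad n=0,\dots,N .
\end{equation}
In that case $f=F\circ\varphi_a$ is a test function at $a$. Furthermore $(T_g^nf)\circ\varphi_a=\tau^nT_h^nF$ for $n\le N$: by induction both sides have the same derivative, and both vanish at $a$. Hence
\[
(Lf)\circ\varphi_a=\Lambda(g(a),\tau)\,L_{Q,h}F ,
\]
and we have to find an admissible $F$ with $[L_{Q,h}F]\ge c$.

Suppose that no $c$ works. Then there are triples $(a_\nu,h_\nu,Q^\nu)$, normalized as above, and positive numbers $\theta_\nu\to0$, such that $L_\nu=L_{Q^\nu,h_\nu}$ satisfies
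\begin{equation}\label{eq:contra}
[L_\nu F]\le\theta_\nu\quad\text{for every $F$ admissible for $(a_\nu,h_\nu)$.}
\end{equation}
Passing to a subsequence, we may assume that $a_\nu$ converges in $\overline\D$, that $Q^\nu\to Q\ne0$, and that $h_\nu\to h$ locally uniformly. The last convergence takes place in $|z|<1/2$ in part (a), and in $\D$ in part (b). The polynomials $e_\nu(z)=(1-\bar a_\nu z)^b$ converge to a polynomial $e$ with $e(0)=1$.

Let $\mathcal P$ be the space of polynomials of degree at most $m=2N+1$, with the inner product of $H^2$. It has dimension $2N+2$, and its unit vectors satisfy $|\Psi(w)|\le(m+1)\max\{1,|w|\}^m$.

\smallskip
\emph{Case 1: $h\not\equiv0$.} By \eqref{eq:norm}, this is always so in part (a). Since $h(0)=0$, the function $h$ is not constant. By Lemma \ref{lem:ker}, the space
\[
\mathcal K=\{\Psi\in\mathcal P:L_{Q,h}(e\Psi)=0\}
\]
has dimension at most $N$. As \eqref{eq:adm} consists of $N+1$ linear conditions, there is a unit vector $\Psi_\nu\in\mathcal P$, orthogonal to $\mathcal K$, such that $F_\nu=e_\nu\Psi_\nu$ satisfies \eqref{eq:adm} for $(a_\nu,h_\nu)$. Then $F_\nu/(m+1)$ is admissible, so $[L_\nu F_\nu]\to0$.

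Along a subsequence, $\Psi_\nu$ tends to a unit vector $\Psi\perp\mathcal K$. Hence $L_\nu F_\nu\to L_{Q,h}(e\Psi)\not\equiv0$ locally uniformly in $|z|<1/2$. This is a contradiction.

\smallskip
\emph{Case 2: $h\equiv0$.} Now we are in part (b), and the oscillation of $h_\nu$ is concentrated near $\T$. We use polynomials in $h_\nu$, truncated so as to be bounded. Choose $\lambda_\nu\ge1$ with $\lambda_\nu\to\infty$ and $\lambda_\nu^m\theta_\nu\to0$. Let $\chi_\nu$ be the outer function with $\chi_\nu(0)>0$ and
\[
|\chi_\nu|=\max\{1,|h_\nu|/\lambda_\nu\}^{-m}\quad\text{on }\T .
\]
Then
\[
0\le-\log\chi_\nu(0)=m\int_\T\log^+\frac{|h_\nu|}{\lambda_\nu}\,|d\zeta|\le\frac m{2s}\lambda_\nu^{-2s}\longrightarrow0,
\]
and so $\|1-\chi_\nu\|_2^2\le2-2\chi_\nu(0)\to0$.

By Lemma \ref{lem:ker} for the symbol $z$, the space
\[
\mathcal K=\Bigl\{\Psi\in\mathcal P:\sum_nQ_nV^n\Psi=0\Bigr\}
\]
has dimension at most $N$. As before, there are unit vectors $\Psi_\nu\perp\mathcal K$ such that
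\[
F_\nu=\chi_\nu\,e_\nu\,\Psi_\nu(h_\nu)
\]
satisfies \eqref{eq:adm} for $(a_\nu,h_\nu)$. We may assume that $\Psi_\nu\to\Psi$. Then the polynomial
\[
R=\sum_{n=0}^NQ_nV^n\Psi
\]
is not zero. The function $\chi_\nu\Psi_\nu(h_\nu)$ lies in a Hardy space and is bounded by $(m+1)\lambda_\nu^m$ on $\T$, hence in $\D$. So \eqref{eq:contra} gives
\begin{equation}\label{eq:null}
\|L_\nu F_\nu\|_t\le(m+1)\lambda_\nu^m\theta_\nu\longrightarrow0 .
\end{equation}

We now compute $L_\nu F_\nu$ asymptotically. Call a sequence of analytic functions \emph{tame} if it is bounded in some Hardy space, and \emph{null} if it tends to $0$ in some Hardy space. Polynomials in $h_\nu$ with bounded degree and coefficients form tame sequences. We use three facts.
\begin{itemize}
\item The product of a tame sequence and a null sequence is null, by H\"older's inequality.
\item If $(u_\nu)$ is null, so is $(T_{h_\nu}u_\nu)$, by the second estimate in \eqref{eq:AC}.
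\item If $(u_\nu)$ is tame and tends to $0$ locally uniformly, then $(Vu_\nu)$ is null, because $V$ is compact on every Hardy space.
\end{itemize}
For a fixed polynomial $\Phi$, integration by parts gives
\[
T_{h_\nu}\bigl(e_\nu\,\Phi(h_\nu)\bigr)=e_\nu\,(V\Phi)(h_\nu)-V\bigl(e_\nu'\,(V\Phi)(h_\nu)\bigr).
\]
The last term is null, since $(V\Phi)(0)=0$ and $h_\nu\to0$ locally uniformly. The sequence $F_\nu-e_\nu\Psi(h_\nu)$ is null as well. By induction, $T_{h_\nu}^nF_\nu-e_\nu\,(V^n\Psi)(h_\nu)$ is null for each $n\le N$. Therefore $L_\nu F_\nu-e_\nu R(h_\nu)$ is null. Together with \eqref{eq:null}, and because $e_\nu\to e\not\equiv0$, this shows that
\begin{equation}\label{eq:meas}
R(h_\nu)\to0\quad\text{in measure on }\T .
\end{equation}

Write $R(w)=w^kR_1(w)$ with $R_1(0)\ne0$. The integrals $\int_\T\log^+|R_1(h_\nu)|\,|d\zeta|$ are bounded. Since $h_\nu(0)=0$, Jensen's inequality gives
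\[
\int_\T\log|R_1(h_\nu)|\,|d\zeta|\ge\log|R_1(0)| .
\]
Hence $\log|R_1(h_\nu)|$ is bounded in $L^1$. In particular, the measure of $\{|R_1(h_\nu)|<x\}$ tends to $0$ as $x\to0$, uniformly in $\nu$. So \eqref{eq:meas} forces $h_\nu^k\to0$ in measure. This means that $k\ge1$ and $h_\nu\to0$ in measure. As $\|h_\nu\|_{2s}=1$, it follows that $\|h_\nu\|_s\to0$, which contradicts \eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:H} and \ref{thm:B}]
We start with the upper bounds. Let $p\le q$, $\alpha\ge-1$ and $\gamma=(2+\alpha)(\frac1p-\frac1q)$. For a multiplication operator from $A^p_\alpha$ to $A^q_\alpha$ it is classical that
\begin{equation}\label{eq:mult}
\|M_u\|_0\cong\|M_u\|\cong\sup_{a\in\D}\,(1-|a|)^{-\gamma}|u(a)| ;
\end{equation}
when $\gamma>0$, all three quantities are infinite unless $u=0$. This handles the term $n=0$, and Propositions \ref{prop:H} and \ref{prop:B} handle the others.

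For $q<p$ we may assume $g(0)=0$, after translating $g$ and the variable of the $P_n$. Write $P_n(w)=\sum_jc_{n,j}w^j$, and let $k=n+j\ge1$. By H\"older's inequality and \eqref{eq:AC}, each of the $k$ factors of $M_g^jT_g^n$ raises the reciprocal of the Hardy exponent by $1/(kr)$, with norm $\lesssim\|g\|_{kr}$. So $\|M_g^jT_g^n\|_{H^p\to H^q}\lesssim\|g^k\|_r$, as required.

We turn to the lower bounds, which we prove for $\|L\|_0$. Each right-hand side is lower semicontinuous under locally uniform convergence of the symbol. By Lemma \ref{lem:dil}, we may therefore assume that $g$ is analytic in a neighbourhood of $\overline\D$. We may also assume $\|L\|_0<\infty$.

\smallskip
\emph{Theorem \ref{thm:H}(i).} Fix $n\ge1$ with $P_n\ne0$, and let $B_n$ be the supremum in Proposition \ref{prop:H}. It is finite because $g$ is bounded. Choose $a$ with $|P_n(g(a))|\delta_2(a)^n\ge B_n/2$. By \eqref{eq:selfH}, $|P_n(g(a))|\delta_4(a)^n\lesssim B_n$. Hence $\delta_4(a)\le K\delta_2(a)$ with $K=K(N,p)$. Proposition \ref{prop:test}(b), with $s=2$ and $t=p$, gives a test function $f$ at $a$ such that
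\[
B_n\lesssim\|(Lf)\circ\varphi_a\|_p\lesssim(1-|a|)^{-1/p}\|Lf\|_p\lesssim\|L\|_0 .
\]
The last step uses \eqref{eq:growth}. By Proposition \ref{prop:H}, every term of $L$ with $n\ge1$ now has norm $\lesssim\|L\|_0$. Subtracting these terms, we get $\|M_{P_0(g)}\|_0\lesssim\|L\|_0$, and \eqref{eq:mult} completes the proof.

\smallskip
\emph{Theorem \ref{thm:H}(ii) and Theorem \ref{thm:B}.} At each point with $\tilde\eta(a)\le K\eta(a)$, Proposition \ref{prop:test}(a) and \eqref{eq:growth} give
\begin{equation}\label{eq:lowB}
\Lambda(g(a),\tilde\eta(a))\le C_K\|L\|_0(1-|a|)^\gamma .
\end{equation}
Fix $n\ge1$ with $P_n\ne0$, and choose $\zeta\in\T$ with $P_n(g(\zeta))g'(\zeta)\ne0$. As $a\to\zeta$, the ratio $\tilde\eta(a)/\eta(a)$ stays bounded, and $(1-|a|)^{-n}\Lambda_n(g(a),\tilde\eta(a))$ stays away from $0$. So \eqref{eq:lowB} forces $\gamma\le n$. The supremum $B_n$ in Proposition \ref{prop:B} is therefore finite.

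Choose $a$ with $|P_n(g(a))|\eta(a)^n\ge\frac12B_n(1-|a|)^\gamma$. By \eqref{eq:selfB}, $\tilde\eta(a)\le K\eta(a)$ with $K$ depending only on $N$ and $\gamma$. Now \eqref{eq:lowB} gives $B_n\lesssim\|L\|_0$. The term $n=0$ is treated by subtraction, as above.

\smallskip
\emph{Theorem \ref{thm:H}(iii).} Again let $g(0)=0$ and $P_n(w)=\sum_jc_{n,j}w^j$. Put $s=r/3$ and
\[
\mathcal G=\{a\in\D:\delta_{2s}(a)\le K\delta_s(a)\}.
\]
Outside $\mathcal G$ we have $\delta_s<\delta_{2s}/K$. So Lemma \ref{lem:sharp} gives, for $1\le k\le2N$,
\[
\|g\|_{kr}\lesssim\|\delta_s^*\|_{L^{kr}}\lesssim\|(\delta_s\mathbf 1_{\mathcal G})^*\|_{L^{kr}}+K^{-1}\|g\|_{kr}.
\]
Fix $K=K(N,r)$ so large that the last term can be absorbed. Then
\begin{equation}\label{eq:good}
\|g^k\|_r\lesssim\|(\delta_s^k\mathbf 1_{\mathcal G})^*\|_{L^r},\qquad1\le k\le2N .
\end{equation}
Let $\psi=\Lambda(g,\delta_s)\mathbf 1_{\mathcal G}$. Proposition \ref{prop:test}(b) and Lemma \ref{lem:khin} show that $\|\psi^*\|_{L^r}\lesssim\|L\|_0$. Since
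\[
\frac{P_n^{(j)}(w)}{j!}=c_{n,j}+\sum_{i>j}\binom ijc_{n,i}w^{i-j},
\]
the last inequality in \eqref{eq:Lam} implies
\[
|c_{n,j}|\,\delta_s^{n+j}\mathbf 1_{\mathcal G}\lesssim\psi+\sum_{i>j}|c_{n,i}|\,(|g|+\delta_s)^{n+i}\quad\text{in }\D .
\]
We take maximal functions and $L^r$ norms, and use \eqref{eq:good} and Lemma \ref{lem:sharp}. For $n+j\ge1$ this gives
\[
|c_{n,j}|\,\|g^{n+j}\|_r\lesssim\|L\|_0+\sum_{i>j}|c_{n,i}|\,\|g^{n+i}\|_r .
\]
By downward induction on $j$, all these terms are $\lesssim\|L\|_0$. Finally, $c_{0,0}=(Lf)'(0)$ for $f(z)=z$, so $|c_{0,0}|\lesssim\|L\|_0$ too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $P_0$ is not constant, then $P_0(g)$ is bounded exactly when $g$ is. In that case all the other terms of the norm formulas are bounded as well. This proves (i).

For (ii), let $\tau=\delta_2$ on $H^p$ and $\tau=\eta$ on $A^p_\alpha$. By the norm formulas, \eqref{eq:selfH} and \eqref{eq:selfB}, the operator $L$ is bounded if and only if $\Lambda_n(g,\tau)$ is bounded for each $n\ge1$ with $P_n\neq0$. Now apply Lemma \ref{lem:slope}.

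Part (iii) is immediate from Theorem \ref{thm:H}(iii). The last assertion follows by applying (i)--(iii) to each product $M_g^jT_g^n$.
\end{proof}

\section{Compactness of \texorpdfstring{$L$}{L}}

The operator $L$ is continuous for locally uniform convergence. So if it is compact, it maps bounded sequences that tend to $0$ locally uniformly to sequences that tend to $0$ in norm. We also recall that a multiplication operator between the spaces considered here is compact only if it is zero. To see this, test it on $z^k$ in the Hardy case, and on normalized powers of $1/(1-\bar az)$ in the Bergman case.

\begin{proof}[Proof of Theorem \ref{thm:K}]
Each of the conditions (i)--(iii) makes all the terms $P_n(M_g)T_g^n$ with $n\ge1$ compact. For (i) this follows from Lemma \ref{lem:slope} and Proposition \ref{prop:H}. For (ii) it follows from Proposition \ref{prop:B}. For (iii), Corollary \ref{cor} gives $g\in H^{dr}$, where $r=\frac{pq}{p-q}$. In the factorization of $M_g^jT_g^n$ used for the upper bound, each factor $T_g$ is then compact, by the remark after \eqref{eq:AC}. This proves sufficiency.

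Conversely, let $L$ be compact. It is enough to verify the relevant condition for the terms with $n\ge1$. Indeed, these terms are then compact, hence so is $M_{P_0(g)}$, and thus $P_0=0$. In case (iii) there is nothing to verify. In the other two cases fix $n\ge1$ with $P_n\ne0$. Since $L$ is bounded, the norm formulas allow us to use \eqref{eq:selfH} and \eqref{eq:selfB}, respectively.

In case (i), suppose that $\Lambda_n(g(a_\nu),\delta_2(a_\nu))$ stays away from $0$ along a sequence with $|a_\nu|\to1$. By \eqref{eq:selfH} and \eqref{eq:Lam}, the ratios $\delta_4(a_\nu)/\delta_2(a_\nu)$ are bounded. Let $f_\nu$ be the test functions given by Proposition \ref{prop:test}(b) with $s=2$ and $t=p$. The functions $(1-|a_\nu|)^{-1/p}f_\nu$ are bounded in $H^p$, and they tend to $0$ locally uniformly because $b>1/p$. But the norms of their images under $L$ stay away from $0$, a contradiction. Hence $\Lambda_n(g(a),\delta_2(a))\to0$, and Lemma \ref{lem:slope} gives (i).

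In case (ii), suppose that $(1-|a_\nu|)^{-\gamma}|P_n(g(a_\nu))|\eta(a_\nu)^n$ stays away from $0$, where $|a_\nu|\to1$. By \eqref{eq:selfB}, the ratios $\tilde\eta(a_\nu)/\eta(a_\nu)$ are bounded. Let $f_\nu$ be given by Proposition \ref{prop:test}(a). The functions $(1-|a_\nu|)^{-(2+\alpha)/p}f_\nu$ are bounded in $A^p_\alpha$ and tend to $0$ locally uniformly. By \eqref{eq:growth}, the $A^q_\alpha$ norms of their images stay away from $0$. This contradiction proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACFPP1} A. Aleman, C. Cascante, J. F\`abrega, D. Pascuas and J. \'A. Pel\'aez, \emph{Composition of analytic paraproducts}, J. Math. Pures Appl. 158 (2022), 293--319.

\bibitem{ACFPP2} A. Aleman, C. Cascante, J. F\`abrega, D. Pascuas and J. \'A. Pel\'aez, \emph{Words of analytic paraproducts on Hardy and weighted Bergman spaces}, J. Math. Pures Appl. 188 (2024), 179--214.

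\bibitem{AC} A. Aleman and J. A. Cima, \emph{An integral operator on $H^p$ and Hardy's inequality}, J. Anal. Math. 85 (2001), 157--176.

\bibitem{AP} A. Aleman and J. \'A. Pel\'aez, \emph{Spectra of integration operators and weighted square functions}, Indiana Univ. Math. J. 61 (2012), 775--793.

\bibitem{AS1} A. Aleman and A. G. Siskakis, \emph{An integral operator on $H^p$}, Complex Variables Theory Appl. 28 (1995), 149--158.

\bibitem{AS2} A. Aleman and A. G. Siskakis, \emph{Integration operators on Bergman spaces}, Indiana Univ. Math. J. 46 (1997), 337--356.

\bibitem{Ch} N. Chalmoukis, \emph{Generalized integration operators on Hardy spaces}, Proc. Amer. Math. Soc. 148 (2020), 3325--3337.

\bibitem{CN} N. Chalmoukis and G. Nikolaidis, \emph{On the boundedness of generalized integration operators on Hardy spaces}, arXiv preprint, 2024.

\bibitem{FS1} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971), 107--115.

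\bibitem{FS2} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972), 137--193.

\bibitem{Ga} J. B. Garnett, \emph{Bounded Analytic Functions}, revised first edition, Springer, 2007.

\bibitem{Lu} D. H. Luecking, \emph{Embedding derivatives of Hardy spaces into Lebesgue spaces}, Proc. London Math. Soc. 63 (1991), 595--619.

\bibitem{MP} \'A. M. Moreno and J. \'A. Pel\'aez, \emph{Improvement of a Hardy--Littlewood inequality and applications to the boundedness of analytic paraproducts on mixed norm spaces}, arXiv:2605.28080.

\bibitem{Po} Ch. Pommerenke, \emph{Schlichte Funktionen und analytische Funktionen von beschr\"ankter mittlerer Oszillation}, Comment. Math. Helv. 52 (1977), 591--602.

\bibitem{Sh} Z. Shen, \emph{$L^p$ estimates for Schr\"odinger operators with certain potentials}, Ann. Inst. Fourier 45 (1995), 513--546.

\bibitem{YL} R. Yang and S. Li, \emph{On a conjecture about generalized integration operators on Hardy spaces}, arXiv:2405.19372.

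\bibitem{Zhu} K. Zhu, \emph{Operator Theory in Function Spaces}, second edition, American Mathematical Society, 2007.

\end{thebibliography}

\end{document}
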